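# Absence of magnetic tunneling is generic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two deep, inversion-related wells in a strong constant magnetic field, in dimension two or three. For every field strength, we show that a Baire-generic smooth well has the following property. At every displacement beyond an explicit threshold, the two lowest eigenvalues coincide for infinitely many values of the coupling constant, and the ground state changes parity infinitely often. We also determine the exact exponential size of the largest positive and negative values of the signed splitting. In this model, infinitely many crossings were previously known only for specially designed planar wells.

## 1. Introduction

### 1.1 Setting

Fix $n\in\{2,3\}$ and $a,b>0$. Write $x_\perp=(x_1,x_2)$; terms containing $x_3$ are omitted when $n=2$. Let $A(x)=\frac b2(-x_2,x_1)$, with third component $0$ if $n=3$, and put $\Pi=-i\nabla-\lambda A$. Let $B_r=\{|x|<r\}$.

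Let $\Gamma$ be $\{1\}$ or $\{\pm1\}$. Let $\mathcal V$ be the set of $\Gamma$-invariant $v\in C^\infty(\mathbb R^n;[-1,0])$ with
$$\operatorname{supp}v\subset\overline B_a,\qquad v^{-1}(-1)=\{0\},\qquad v''(0)>0 .$$
In the $C^\infty$ topology, $\mathcal V$ is relatively open in a closed subset of a Fréchet space, so it is a Baire space. The one-well and two-well operators are
$$h=\Pi^2+\lambda^2v,\qquad H=\Pi^2+V^L+V^R,$$
where $V^L(x)=\lambda^2v(x+d)$ and $V^R(x)=\lambda^2v(d-x)$. For $n=2$, the choice $\Gamma=\{\pm1\}$ gives two translates of an even well, as in [1]. The choice $\Gamma=\{1\}$ gives the model of [2, 3].

The operator $H$ commutes with parity, $\mathcal Pf(x)=f(-x)$. Let $E_{\rm even}$ and $E_{\rm odd}$ be its lowest energies in the two parity sectors. Let $T_zf(x)=e^{i\lambda A(z)\cdot x}f(x-z)$ be the magnetic translation. If $u_0$ is the normalized ground state of $h$, put $\varphi^L=T_{-d}u_0$ and $\varphi^R=\mathcal P\varphi^L$. The *signed splitting* and the *hopping coefficient* are
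$$S=E_{\rm odd}-E_{\rm even},\qquad \rho=\langle\varphi^L,V^R\varphi^R\rangle .$$
Both are real. For large $\lambda$, $|S|$ is the gap between the two lowest eigenvalues of $H$.

### 1.2 Known results

For radial planar wells far enough apart, $S>0$ for all large $\lambda$, and its asymptotics are known [4, 5, 6]. Helffer and Sjöstrand [7] had earlier found flux-induced crossings for small fields, under analyticity assumptions, in configurations with two minimal geodesics.

Fefferman, Shapiro and Weinstein ([1, Theorem 2] and [2]) showed that, for each large $\lambda$, a $\lambda$-dependent perturbation of a radial planar well gives $S=0$. They asked whether a fixed well can give infinitely many zeros. They also asked what happens in three dimensions, especially when the field is not perpendicular to $d$.

The best result to date is due to Buck, Fefferman, Gómez-Serrano, Hayat, Shapiro and Weinstein [3], who answered the first question. They showed that there exist $b>0$, $L_0>0$ and one planar well, a radial core with two specially shaped cusps, such that $S$ and $\rho$ change sign infinitely often whenever $d=(L,0)$ and $L\ge L_0$.

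In the opposite direction, [8] proves $|S|,|\rho|\ge e^{-\lambda^{1+\varepsilon}}$ off a set of couplings of density zero, for small $b$ and large $|d|$. The paper [9] treats the limit $|d|\to\infty$ at fixed $\lambda$.

### 1.3 New results

Let $\phi(x)$ be the distance from $0$ to $x$ in the non-magnetic Agmon metric $(1+v)\,dx^2$. The function $\phi$ is $1$-Lipschitz. Define
$$g(z)=\inf_{s>0}\Big(s+\frac{b|z_\perp|^2}{4\tanh bs}+\frac{z_3^2}{4s}\Big),\tag{1.1}$$
$$\Psi_d(x,y)=\phi(x)+\phi(y)+g(2d-x-y),\qquad \mathcal A_v(d)=\min_{x,y\in\overline B_a}\Psi_d(x,y).$$
For $n=2$, $g(z)=\int_0^{|z|}\sqrt{1+b^2t^2/4}\,dt$ is the "bridge action" of [3].

**Theorem 1.** *Let $n\in\{2,3\}$ and let $a,b>0$ be arbitrary. There is a dense $G_\delta$ set $\mathcal G\subset\mathcal V$ such that the following holds for every $v\in\mathcal G$ and every $d\in\mathbb R^n$ with $|d_\perp|>a$.*

*(i) For both signs,*
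$$\limsup_{\lambda\to\infty}\lambda^{-1}\log\max(\pm\rho,0)=-\mathcal A_v(d).$$
*In particular, $\rho$ vanishes along a sequence of couplings tending to infinity.*

*(ii) If also $|d|\ge\sqrt2\,a$, then for both signs*
$$\limsup_{\lambda\to\infty}\lambda^{-1}\log\max(\pm S,0)=-\mathcal A_v(d).$$
*In particular, the ground state of $H$ changes parity infinitely often, and it is doubly degenerate along a sequence $\lambda_j\to\infty$.*

This goes beyond the main theorem of [3] in four ways.

- The conclusion holds for generic wells. Every $v\in\mathcal V$ acquires infinitely many crossings after an arbitrarily $C^\infty$-small perturbation that is independent of $\lambda$ and $d$.
- The field strength is arbitrary, the separation threshold is explicit, and one well works for all directions of $d$.
- Dimension three is included, with oblique fields. The condition $|d_\perp|>a$ says that no field line meets both balls $\overline B_a\pm d$. Under this condition, Theorem 1 answers Question 4 of [1].
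- The exponential rate is identified for wells with no special structure.

We obtain no information on the spacing of the crossings, whereas [3] finds asymptotically equally spaced crossings in its example. Our set $\mathcal G$ may depend on $b$.

The method also removes the radial hypothesis from [1, Theorem 2], with superpolynomially rather than exponentially small perturbations.

**Theorem 2.** *Let $n=2$, let $v\in\mathcal V$ be any well supported in $B_a$, and let $|d|\ge\sqrt2\,a$ and $k\in\mathbb N$. For every large $\lambda$ there is a $\Gamma$-invariant $W_\lambda\in C_c^\infty(B_a)$, with $W_\lambda\le0$ and $\|W_\lambda\|_{C^k}=O(\lambda^{-\infty})$, such that the well $v+W_\lambda$ has $S=0$ at coupling $\lambda$. Other such perturbations give $S>0$, $S<0$, or $\rho=0$.*

### 1.4 Method

As in [1, 2], we steer tunneling with small added scatterers, called "sophons" there. We also use the double-integral formula for $\rho$ from [2, 3]. Those papers rely on the explicit tail of a radial ground state, which a general well does not have.

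We replace it by two new statements. First, a chain of very weak scatterers can force the magnetic ground state to attain the non-magnetic Agmon bound, up to an arbitrarily small loss in the exponent (Proposition 3.2). Second, the values of the ground state can then be prescribed exactly at finitely many points and finitely many couplings (Proposition 4.3). Section 5 uses this to produce both signs of $\rho$ for all $d$ in a compact set.

Throughout, $o(\cdot)$ refers to $\lambda\to\infty$ with all other parameters fixed. A constant multiplying a power of a small parameter $\delta$ or $\varepsilon$ is independent of that parameter. Unmarked norms are $L^2$ norms.

## 2. Preliminaries

### 2.1 The Landau kernel

The function $g$ is even, and smooth away from $0$. It satisfies
$$|z|\le g(z)\le|z|+\tfrac{b^2}{24}|z|^3,\qquad g(z)>|z|\ \text{ if }z_\perp\ne0,\tag{2.1}$$
$$|\nabla g(z)|^2=1+\tfrac{b^2}4|z_\perp|^2,\tag{2.2}$$
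$$g(z')>g(z)+\nabla g(z)\cdot(z'-z)\qquad\text{if }z_\perp\ne0,\ z'\ne z.\tag{2.3}$$
Indeed, (2.1) follows from $1/t<\coth t\le 1/t+t/3$, and (2.2) follows from the stationarity condition in (1.1). Since $\tanh$ is strictly concave, the expression in (1.1) is jointly convex in $(z,s)$, with positive definite Hessian where $z_\perp\ne0$. This gives (2.3).

By Mehler's formula, $(\Pi^2+\mu^2)^{-1}$ has kernel $G(x,y)=e^{i\lambda A(y)\cdot x}K(x-y)$, where
$$K(z)=\int_0^\infty\frac{b\lambda t}{\sinh b\lambda t}\exp\Big(-\mu^2t-\frac{b\lambda|z_\perp|^2}{4\tanh b\lambda t}-\frac{z_3^2}{4t}\Big)\frac{dt}{(4\pi t)^{n/2}}.$$
Let $Y_\mu$ be the kernel of $(-\Delta+\mu^2)^{-1}$. As $\mu|z|\to\infty$, we have $Y_\mu(z)\sim c_n\mu^{n-2}(\mu|z|)^{(1-n)/2}e^{-\mu|z|}$. We use three facts.

- **(K1)** $0<K\le Y_\mu$, and $K$ decreases along rays from $0$.
- **(K2)** If $\mu/\lambda\to1$, then $\lambda^{-1}\log K\to-g$ in $C^1_{\rm loc}(\mathbb R^n\setminus0)$.
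- **(K3)** If $\mu\asymp\lambda$ and $|z|\asymp\lambda^{-3/4}$, then $K(z)=(1+o(1))Y_\mu(z)$.

(K1) is immediate, and (K2) is Laplace's method after substituting $t=s/\lambda$. For (K3), the integral for $Y_\mu$ concentrates on $t\le|z|/\mu$. There the ratio of the two integrands is $1-O(\lambda^2t(t+|z|^2))=1-o(1)$.

### 2.2 The ground state

Fix $v\in\mathcal V$. After the scaling $x\mapsto x/\sqrt\lambda$, the low eigenvalues of $(h+\lambda^2)/\lambda$ converge to those of $(-i\nabla-A)^2+\frac12v''(0)x\cdot x$. This is the standard harmonic approximation; see [10]. The limit is a positive definite quadratic Hamiltonian, so its ground state is simple and is a centered Gaussian. Hence, for large $\lambda$:

- $h$ has a simple lowest eigenvalue $e_0=-\lambda^2+O(\lambda)$, followed by a gap of size at least $c\lambda$;
- $u_0$ concentrates at $0$, and is even if $v$ is even;
- for fixed $|d|>a$, the spectrum of $H$ below $e_0+c\lambda$ consists of exactly two eigenvalues, counted with multiplicity.

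The same scaling turns changes of $(\lambda,v,d)$ into norm-continuous bounded perturbations. So $S$ and $\rho$ are continuous in $(\lambda,v,d)$ wherever the ground state of $h$ is simple and isolated.

Let $W$ be complex-valued and supported in $\overline B_a$, with $\|W\|_\infty\le\lambda^{-2}$. Then $h_W=h+\lambda^2W$ has a simple eigenvalue $e_W=e_0+O(1)$, with Riesz projection $P_W=P_0+O(1/\lambda)$. Put $u_W=P_Wu_0$. This eigenfunction is holomorphic in $W$, and $\|u_W\|=1+o(1)$.

**Lemma 2.1.** *Uniformly in such $W$ and in $x\in\overline B_a$,*
$$|u_W(x)|+|\nabla u_W(x)|\le e^{-\lambda\phi(x)+o(\lambda)}.\tag{2.4}$$
*If $\|W\|_\infty,\|W'\|_\infty\le\lambda^{-3}$, then*
$$|u_{W'}(x)-u_W(x)|\le\|W'-W\|_\infty\,e^{-\lambda\phi(x)+o(\lambda)}.\tag{2.5}$$
*For $\xi$ in the domain of $h$,*
$$\|\xi\|_\infty\le\lambda^C\big(\|\xi\|+\|(h_W-e_W)\xi\|\big).\tag{2.6}$$

*Proof.* Let $\psi=(1-\varepsilon)\min(\phi,2a)$. Agmon's identity [11] gives
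$$\|\Pi(e^{\lambda\psi}u_W)\|^2+\lambda^2\int\big(1+v-|\nabla\psi|^2+O(1/\lambda)\big)e^{2\lambda\psi}|u_W|^2=0 .$$
Since $1+v-|\nabla\psi|^2\ge\varepsilon(1+v)$, we get $\|e^{\lambda\psi}u_W\|\le C_\varepsilon e^{\varepsilon\lambda}$. Interior elliptic estimates on balls of radius $1/\lambda$ give (2.4).

The Schwarz lemma applied to $s\mapsto u_{W+s(W'-W)}(x)-u_W(x)$ gives (2.5). Finally, $(\Pi^2+\lambda^2)^{-1}$ maps $L^2$ to $L^\infty$ with norm at most $\|Y_\lambda\|$, which gives (2.6). ∎

For real $W$, take $\mu^2=-e_W$ in $G$. Then
$$u_W=-Gf,\qquad f=\lambda^2(v+W)u_W.\tag{2.7}$$
Let $E\subset\overline B_a$ lie at a fixed positive distance from a point $z$. By (2.4) and (K2), the part of $f$ in $E$ contributes to $u_W(z)$ at most
$$\exp\Big(-\lambda\inf_{x\in E}\big[\phi(x)+g(z-x)\big]+o(\lambda)\Big).\tag{2.8}$$

### 2.3 Hopping and splitting

**Lemma 2.2.** *Let $|d_\perp|>a$, and let $W$ be real and as above. For the well $v+W$,*
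$$\rho=-\|u_W\|^{-2}\iint\overline{f(x)}f(y)\,e^{i\lambda\beta_d(x,y)}K(2d-x-y)\,dx\,dy,\tag{2.9}$$
*where $\beta_d(x,y)=2A(d)\cdot(x-y)-A(y)\cdot x=-\beta_d(y,x)$. In particular,*
$$|\rho|\le e^{-\lambda\mathcal A_v(d)+o(\lambda)}.$$
*If also $|d|\ge\sqrt2\,a$, there is $c_1=c_1(v,d)>0$ such that*
$$S=-(2+o(1))\rho+O\big(e^{-\lambda(\mathcal A_v(d)+c_1)}\big).\tag{2.10}$$

*Proof.* The operator $G$ commutes with $T_{-d}$. So (2.7) gives $\|u_W\|^2\rho=-\langle T_{-d}f,G\mathcal PT_{-d}f\rangle$, which is (2.9) after a change of variables. The upper bound follows from (2.4) and (K2).

Let $\mathcal B=\min_{x,y\in\overline B_a}[\phi(x)+g(2d-x-y)]$. By (2.8), $|\varphi^L|\le e^{-\lambda\mathcal B+o(\lambda)}$ on $\operatorname{supp}V^R$. The even and odd functions $\psi_\pm=\varphi^L\pm\varphi^R$ therefore satisfy $\|\psi_\pm\|^2=2+o(1)$ and
$$\|(H-e_W)\psi_\pm\|\le e^{-\lambda\mathcal B+o(\lambda)},\qquad\langle\psi_\pm,(H-e_W)\psi_\pm\rangle=\pm2\rho+O(e^{-2\lambda\mathcal B+o(\lambda)}).$$
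So each parity sector contains one of the two low eigenvalues. Temple's inequality in each sector gives $S=-(2+o(1))\rho+O(e^{-2\lambda\mathcal B+o(\lambda)})$.

It remains to show that $2\mathcal B>\mathcal A_v(d)$. Let $(x,y)$ attain $\mathcal B$. Since $|d|\ge\sqrt2\,a$, both $d-x$ and $d-y$ make an angle of at most $\pi/4$ with $d$. Hence
$$|2d-x-y|^2-|x-y|^2=4(d-x)\cdot(d-y)\ge0 .$$
By (2.1), $\phi(y)\le\phi(x)+|x-y|<\mathcal B$. Thus $\mathcal A_v(d)\le\mathcal B+\phi(y)<2\mathcal B$. ∎

## 3. Attaining the Agmon bound

In Sections 3, 4 and 5.1 we assume $\operatorname{supp}v\subset B_{r_0}$ with $r_0<a$. We fix $k\ge2$ and a radial function $0\le\chi\in C_c^\infty(B_1)$ with $\int\chi=1$.

Call a $\lambda$-dependent smooth function $W$ **admissible** if it is nonpositive and $\Gamma$-invariant, is supported in a fixed compact subset of $B_a\setminus\{0\}$, and satisfies $\|W\|_{C^k}=O(\lambda^{-\infty})$. Then $v+W\in\mathcal V$ for large $\lambda$.

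The Agmon metric is Euclidean outside $B_{r_0}$. So every $z$ with $|z|>r_0$ has a **foot** $x_0$, meaning
$$|x_0|=r_0,\qquad (z-x_0)\cdot x_0\ge0,\qquad\phi(z)=\phi(x_0)+|z-x_0| .$$
To find one, minimize $\phi(x)+|z-x|$ over $\overline B_{r_0}$, then slide the minimizer toward $z$ to the last point of that ball. Along $[x_0,z]$, the function $\phi$ increases at unit speed, and $|x|$ increases at speed at least $\sqrt{1-r_0^2/|x|^2}$. Projection onto $\overline B_{r_0}$ does not increase Agmon length, so $\phi(x_0)$ can be computed using paths in $\overline B_{r_0}$.

The first lemma supplies a starting point for the chain.

**Lemma 3.1.** *There is $C$ such that, for every small $r>0$ and all $\lambda\ge\lambda(r)$,*
$$\max_{r\le|x|\le4r}|u_0(x)|\ge e^{-Cr^2\lambda}.$$

*Proof.* Choose $\Lambda>0$ with $2\Lambda^2|x|^2\ge2|A|^2+x\cdot\nabla v$ everywhere. Let $\chi_r\in C_c^\infty(B_{3r})$ equal $1$ on $B_{2r}$. Put $w=e^{\lambda\Lambda|x|^2/2}\chi_ru_0$ and $D=x\cdot\nabla+n/2$. Since $x\cdot A=0$,
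$$(L+2\lambda\Lambda D)w=F:=e^{\lambda\Lambda|x|^2/2}[\Pi^2,\chi_r]u_0,\qquad L=h-e_0-\lambda^2\Lambda^2|x|^2 .$$
Here $L$ is symmetric and $D$ is antisymmetric. Since $A\cdot\nabla$ commutes with $D$,
$$[L,D]=-2\Delta+\lambda^2\big(2\Lambda^2|x|^2-2|A|^2-x\cdot\nabla v\big)\ge-2\Delta .$$
By Poincaré's inequality and $\|\chi_ru_0\|\to1$,
$$\|F\|^2\ge2\lambda\Lambda\langle w,[L,D]w\rangle\ge4\lambda\Lambda\|\nabla w\|^2\ge c .$$
On the other hand, interior gradient estimates give $\|F\|\le\lambda^Ce^{5\Lambda r^2\lambda}\max_{r\le|x|\le4r}|u_0|$. ∎

**Proposition 3.2.** *Let $r_0<r<a$ and $|z|=r$. For every small $\delta>0$ there is an admissible $W$, supported in $\overline B_{r-\delta}$, such that for all large $\lambda$*
$$|u_W(z)|\ge e^{-\lambda(\phi(z)+C\delta^3)} .$$

The loss $C\delta^3$ is much smaller than the distance $\delta$ between $z$ and the scatterers. The later sections depend on this.

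*Proof.* Put $\tau=e^{-(\log\lambda)^2}$ and $\ell=\lambda^{-3/4}$.

**Step 1: adding one scatterer.** Fix $r_*>0$. Let $W$ be real and $\Gamma$-invariant, with $\|W\|_\infty\le\lambda\tau$, and write $u=u_W$. Suppose $r_*\le|x|\le r$ and $|u(x)|\ge e^{-(a+1)\lambda}$. The estimates in Steps 1 and 2 are uniform in such $W$ and $x$.

By (2.6), $\|u\|_\infty\le\lambda^C$. Let $y$ maximize $|u(y)|e^{-\lambda^3|y-x|}$, and put $m=|u(y)|$. Then
$$|y-x|\le C\lambda^{-2},\qquad|u(x)|\le m\le e^{-c\lambda},\qquad |u|\le3m\ \text{ on }B(y,\lambda^{-3}).$$
The interior gradient estimate gives $u=(1+O(1/\lambda))u(y)$ on $B(y,\lambda^{-4})$. Set
$$w=-\tau\sum_{\gamma\in\Gamma}\chi\big(\lambda^4(\cdot-\gamma y)\big),\qquad W'=W+w,\qquad\xi=u_{W'}-u .$$
The projections $P_W$ and $P_{W'}$ are orthogonal and have rank one. So the spectral gap gives
$$\|\xi\|\le\|P_{W'}-P_W\|=\frac{\|(1-P_{W'})u\|}{\|u\|}\le C\lambda^2\|wu\|\le\lambda^C\tau m .$$
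From $(e_{W'}-e_W)\langle u_{W'},u\rangle=\lambda^2\langle u+\xi,wu\rangle$ we get $|e_{W'}-e_W|\le\lambda^C\tau m^2$. Therefore
$$(h_{W'}-e_{W'})\xi=-\lambda^2wu+O_{L^\infty}(\lambda^C\tau m^2),\qquad\|\xi\|_\infty\le\lambda^C\tau m.\tag{3.1}$$
The error term is $(e_{W'}-e_W)u$, and the last bound follows from (2.6).

**Step 2: a short move.** We claim that if $|x'-x|=\ell$, then
$$\max\big(|u_W(x')|,|u_{W'}(x')|\big)\ge|u_W(x)|\exp\Big(-\lambda\ell\big(\sqrt{1+v(x)}+o(1)\big)\Big).\tag{3.2}$$
Put $\mu^2=\lambda^2v(y)-e_{W'}$, so that $\mu/\lambda=\sqrt{1+v(x)}+o(1)$. Let
$$L=\Pi^2+\mu^2+U,\qquad U=\lambda^2\big(v+W'-v(y)\big)\mathbf 1_{B(y,\lambda^{-1/2})} .$$
Then $|U|\le C\lambda^{3/2}$. Define $\nu>0$ by $\nu^2=\mu^2-C\lambda^{3/2}$. The Neumann series and (K1) give the kernel bounds
$$|L^{-1}|\le Y_\nu,\qquad |L^{-1}-(\Pi^2+\mu^2)^{-1}|\le Y_\nu-Y_\mu .$$
Since $(\mu-\nu)\ell=O(\lambda^{-1/4})$, (K3) shows that for $y'\in B(y,\lambda^{-4})$
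$$L^{-1}(x',y')=(1+o(1))\,e^{i\lambda A(y)\cdot x'}Y_\mu(x'-y).$$
By (3.1),
$$L\xi=\lambda^2\tau\chi(\lambda^4(\cdot-y))u+F_1+F_2 .$$
Here $F_1$ vanishes on $B(y,\lambda^{-1/2})$, $|F_1|\le\lambda^C\tau m$, and $|F_2|\le\lambda^C\tau m^2$. Consequently
$$|\xi(x')|=(1+o(1))\lambda^{2-4n}\tau m\,Y_\mu(x'-y)+O(\tau m\,e^{-c\sqrt\lambda}).$$
Since $\lambda\ell=\lambda^{1/4}$, the first term dominates. Also, $\tau$ and all powers of $\lambda$ are of the form $e^{o(\lambda\ell)}$. The left side of (3.2) is at least $|\xi(x')|/2$, so (3.2) follows.

**Step 3: the chain.** Let $x_0$ be a foot of $z$, and let $q\in[x_0,z]$ satisfy $|q|=r-2\delta$. Then $|z-q|\le C\delta$.

Take $r_*=\delta^3$, and let $x^{(1)}$ be the point given by Lemma 3.1 for this radius. Choose a nearly minimizing path from $0$ to $x_0$ in $\overline B_{r_0}$. Join $x^{(1)}$, inside the shell $r_*\le|x|\le4r_*$, to the last exit of this path from $\overline B_{r_*}$. Follow the path to $x_0$, and then the segment $[x_0,q]$. The resulting curve avoids $B_{r_*}$. Its Euclidean length is bounded independently of $\lambda$, and its Agmon length is at most $\phi(q)+C\delta^3$.

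Let $x^{(j+1)}$ be the first point of the curve after $x^{(j)}$ at distance $\ell$ from it. The sequence stops after $J=O(\lambda^{3/4})$ steps, at a point $x^{(J)}\in[x_0,q]$ within distance $\ell$ of $q$.

Start from $W=0$. At step $j$, apply Steps 1 and 2 with $x=x^{(j)}$ and $x'=x^{(j+1)}$, and keep whichever of $W,W'$ attains the maximum in (3.2). By induction, the hypotheses of Step 1 hold throughout. Multiplying the inequalities gives an admissible $W$ with
$$|u_W(x^{(J)})|\ge e^{-\lambda(\phi(q)+C\delta^3)} .$$

**Step 4: the final jump.** Apply Step 1 once more, at $x=x^{(J)}$. With $G=(\Pi^2-e_{W'})^{-1}$, (3.1) gives
$$\xi=G\big[-\lambda^2wu-\lambda^2(v+W')\xi+O(\lambda^C\tau m^2)\big].$$
Evaluate this at $z$. The part of $wu$ near $y$ contributes a term of modulus
$$(1+o(1))\lambda^{2-4n}\tau m\,K(z-y)=\tau m\,e^{-\lambda g(z-q)+o(\lambda)}.\tag{3.3}$$
All other terms are negligible in comparison:

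- The scatterers along $[x_0,x^{(J)}]$ contribute, through $W'\xi$, at most $\lambda^C\tau^2mK(z-y)$. This holds because $K$ decreases along rays, and displacements of size $O(\lambda^{-2})$ change $K$ by a factor $1+o(1)$.
- The remaining sources in $wu$ and $(v+W')\xi$ lie within $o(1)$ of $\overline B_{r_0}$ or of $-[x_0,q]$. These sets are at distance at least $\min(r-r_0,2r_0)$ from $z$. So these sources contribute $O(\tau me^{-c_0\lambda})$, with $c_0>0$ independent of $\delta$.
- The last term obeys the same bound, because $m\le e^{-\lambda\phi(q)+o(\lambda)}$ and $\phi(q)\ge r-r_0-2\delta$.

For small $\delta$ we have $g(z-q)<c_0$, so (3.3) dominates. By (2.1), $\phi(q)+g(z-q)\le\phi(z)+C\delta^3$. Hence one of $W,W'$ has the required property. ∎

## 4. Prescribing the ground state

If $n=3$, we assume here and in Section 5.1 that
$$\{x:\nabla\phi(x)=\pm(0,0,1)\}\ \text{ has measure zero.}\tag{R}$$
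No assumption is needed if $n=2$. For $r_0<r<|z|$, put
$$\phi_r(z)=\min_{|x|\le r}\big[\phi(x)+g(z-x)\big].$$
Call $z$ **$r$-regular** if the minimizer $X_r(z)$ is unique and $(z-X_r(z))_\perp\ne0$.

**Lemma 4.1.**

*(a) For $r<|z|\le a$, we have $\phi_r(z)\le\phi(z)+C(|z|-r)^3$. The constant is uniform for $r$ bounded away from $r_0$.*

*(b) If $z$ is $r$-regular, then $|X_r(z)|=r$, and $\phi_{r-t}(z)\ge\phi_r(z)+ct$ for some $c>0$ and all small $t>0$.*

*(c) Almost every $z$ with $|z|>r$ is $r$-regular, and each fiber of $X_r$ has measure zero.*

*Proof.* (a) Take for $x$ the point of norm $r$ on the segment from a foot of $z$ to $z$, and use (2.1).

(b) By (2.2), $|\nabla g(z-x)|\ge1+c$ for $x$ near $X_r(z)$. Moving $x$ a distance $t$ along this vector field lowers $\phi(x)+g(z-x)$ by at least $ct$, since $\phi$ is $1$-Lipschitz. Away from $X_r(z)$, this function exceeds its minimum by a fixed amount. Both assertions follow.

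(c) Let $x$ be a minimizer for $z$ with $|x|=r$. Let $x_0$ be a foot of $x$, and put $\omega=(x-x_0)/|x-x_0|$. We have $\phi\le\phi(x_0)+|\cdot-x_0|$, with equality at $x$. So $x$ also minimizes $|\cdot-x_0|+g(z-\cdot)$ on the sphere of radius $r$. Hence
$$\nabla g(z-x)-\omega\ \text{ is parallel to }x.\tag{4.1}$$
Fix $x$, its foot, and a nonzero vector $\sigma\perp x$. By (2.3), the function $z\mapsto\sigma\cdot\nabla g(z-x)$ is strictly increasing on almost every line parallel to $\sigma$. So (4.1) holds only for a null set of $z$. This proves the statement about fibers.

Suppose next that $n=3$ and that some minimizer has $(z-x)_\perp=0$. Since $g=|\cdot|$ on the vertical axis, we may slide $x$ toward $z$ and assume $|x|=r$ and $(z-x)\cdot x\ge0$. The unit vectors $\omega$ and $\nabla g(z-x)=\pm(0,0,1)$ both have nonnegative component along $x$. So (4.1) forces them to be equal.

The vertical line through $z$ therefore contains a segment on which $\phi$ changes at unit speed. At each interior point of that segment, either $\phi$ is not differentiable or $\nabla\phi=\pm(0,0,1)$. By (R), Rademacher's theorem and Fubini's theorem, such $z$ form a null set.

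Finally, $\phi_r$ is locally Lipschitz. Where it is differentiable, every minimizer satisfies $\nabla g(z-x)=\nabla\phi_r(z)$. By (2.3), the minimizer is unique for almost every $z$. ∎

**Lemma 4.2.** *Let $0<\kappa_1<\dots<\kappa_M$, and let $\zeta\in\mathbb C^n$ with $\operatorname{Im}\zeta\ne0$. The map*
$$w\mapsto\Big(\int w(\xi)e^{\kappa_l\zeta\cdot\xi}\,d\xi\Big)_{l=1}^M$$
*sends the nonnegative functions in $C_c^\infty(\mathbb R^n)$ onto $\mathbb C^M$.*

*Proof.* The image is a convex cone. If it is proper, there is $(c_l)\ne0$ with $\operatorname{Re}\sum c_le^{\kappa_l\zeta\cdot\xi}\ge0$ for all $\xi$. On the line $\xi=t\operatorname{Im}\zeta$ this reads $\operatorname{Re}\sum c_le^{\kappa_l\alpha t}\ge0$, where $\operatorname{Im}\alpha\ne0$.

If $\operatorname{Re}\alpha\ne0$, the last nonzero term dominates as $t\operatorname{Re}\alpha\to+\infty$, and it oscillates in sign. If $\operatorname{Re}\alpha=0$, we have a nonzero, nonnegative trigonometric sum of mean zero. Both cases are impossible. ∎

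Now fix $1\le\kappa_1<\dots<\kappa_M\le2$ and put $\lambda_l=\kappa_l\lambda$. Write $u_{l,W}$ and $G_l$ for the objects at coupling $\lambda_l$. For a finite $\Gamma$-invariant set $Y\subset B_a\setminus\{0\}$ and $\varepsilon>0$, define the admissible function
$$Q_{Y,\varepsilon}=-e^{-(k+1)\varepsilon^2\lambda}\sum_{y\in Y}\chi\big(e^{\varepsilon^2\lambda}(\cdot-y)\big).$$
Each bump has integral $-e^{-(k+n+1)\varepsilon^2\lambda}$. If $W$ is admissible, (2.4) and (2.5) show that on the bump at $y$,
$$u_{l,W+Q_{Y,\varepsilon}}=u_{l,W}(y)+O\big(e^{-\lambda_l\phi(y)-\varepsilon^2\lambda+o(\lambda)}\big).\tag{4.2}$$

**Proposition 4.3.** *Let $r_0<r<r+\eta<a$. Let $Z\subset B_a\setminus\overline B_r$ be a finite $\Gamma$-invariant set of $r$-regular points on which $X_r$ is injective. For all large $\lambda$, and all $\Gamma$-invariant data $c_l:Z\to\mathbb C$ with*
$$|c_l(z)|\le e^{-\lambda_l(\phi_r(z)+\eta)},$$
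*there is $W$, supported in $\overline B_{r+\eta}$ and admissible uniformly in the data, such that*
$$u_{l,W}(z)=c_l(z)\qquad(z\in Z,\ 1\le l\le M).$$

*Proof.* **Step 1: geometry.** Take $\delta>0$ small and put $r'=r-\delta$. We choose points $x_z$ such that $\Lambda_z=\phi(x_z)+g(z-x_z)+2\delta^2$ satisfies
$$\Lambda_z<\phi_r(z)+\eta,\qquad\Lambda_z<\phi_{r'}(z),\qquad\Lambda_z<\phi(x_{z'})+g(z-x_{z'})\quad(z'\ne z).\tag{4.3}$$
For $x_z=X_r(z)$ and small $\delta$, these inequalities hold by Lemma 4.1(b), uniqueness of the minimizers, and injectivity of $X_r$.

The inequalities are strict. So by Lemma 4.1(c) we may move the $x_z$ slightly and $\Gamma$-equivariantly to make them $r'$-regular. We keep them distinct, within $\delta$ of $X_r(z)$, and of norm less than both $r+\eta$ and $\min_Z|z|$.

Put $y_z=X_{r'}(x_z)$ and $Y=\{y_z:z\in Z\}$. By Lemma 4.1(a),
$$\phi(y_z)+g(x_z-y_z)=\phi_{r'}(x_z)\le\phi(x_z)+C\delta^3.\tag{4.4}$$
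Hence $g(x_z-y_z)-|x_z-y_z|\le C\delta^3$. By (2.1), $(x_z-y_z)_\perp\to0$ as $\delta\to0$, while $(z-x_z)_\perp$ stays away from $0$. We fix $\delta$ so small that $(z-y_z)_\perp\ne0$, and that $C\delta^3\le\delta^2/8$ in (4.4).

**Step 2: simultaneous lower bounds on $Y$.** Let $\varepsilon>0$ be small. Enumerate the pairs $(l,y)\in\{1,\dots,M\}\times Y$ by $j=1,\dots,N$. For each pair, Proposition 3.2 gives an admissible $W^{(j)}$, supported in $\overline B_{r'-\varepsilon}$, with
$$|u_{l,W^{(j)}}(y)|\ge e^{-\lambda_l(\phi(y)+C\varepsilon^3)}.$$
We combine these by subharmonicity, in the spirit of [8] but with the potential as the analytic variable.

Let $p_j$ be the Lagrange polynomials for the nodes $s_j=j/N$, and put
$$W(s)=\sum_jp_j(s)^2W^{(j)},\qquad F_j(s)=e^{\lambda_l(\phi(y)-\varepsilon^3)}u_{l,W(s)}(y).$$
For large $\lambda$, $F_j$ is holomorphic on $|s|\le3$, and $|F_j|\le1$ there by (2.4). Also $\log|F_j(s_j)|\ge-C\varepsilon^3\lambda$. The Poisson kernel of the disc $|s|<2$ at $s_j$ is at least $1/3$. So the mean of $\log|F_j|$ on $|s|=2$ is at least $-3C\varepsilon^3\lambda$.

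Thus $F=\prod_jF_j$ satisfies $\max_{|s|=2}|F|\ge e^{-3NC\varepsilon^3\lambda}$. The two-constants theorem on $\{|s|<3\}\setminus[0,1]$ gives $\max_{|s|=2}|F|\le(\max_{[0,1]}|F|)^\alpha$, with an absolute constant $\alpha>0$. Hence some $s\in[0,1]$ satisfies $|F_j(s)|\ge|F(s)|\ge e^{-C'\varepsilon^3\lambda}$ for all $j$.

The function $W_1=W(s)$ is admissible and supported in $\overline B_{r'-\varepsilon}$. For small $\varepsilon$,
$$|u_{l,W_1}(y)|\ge e^{-\lambda_l\phi(y)-\varepsilon^2\lambda/2}\qquad(y\in Y,\ 1\le l\le M).\tag{4.5}$$

**Step 3: explicit waves near the $x_z$.** Let $W_2=W_1+Q_{Y,\varepsilon}$. By (4.2) and (4.5), $u_{l,W_2}=(1+o(1))u_{l,W_1}(y)$ on the bump at $y$.

Evaluate (2.7) at $x=x_z+\xi/\lambda$, with $\xi$ in a fixed compact set. The bump at $y_z$ contributes $(1+o(1))G_l(x,y_z)$ times a factor independent of $\xi$. This contribution has modulus at least $e^{-\lambda_l(\phi_{r'}(x_z)+C\varepsilon^2)}$.

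By (2.8) and the regularity of $x_z$, the other bumps contribute at most $e^{-\lambda_l(\phi_{r'}(x_z)+c)}$, with $c$ independent of $\varepsilon$. By Lemma 4.1(b), the sources in $\overline B_{r'-\varepsilon}$ contribute at most $e^{-\lambda_l(\phi_{r'}(x_z)+c\varepsilon)}$.

Fix $\varepsilon$ small. Then the bump at $y_z$ dominates, and (K2) and (4.4) give
$$u_{l,W_2}(x_z+\xi/\lambda)=(1+o(1))\,u_{l,W_2}(x_z)\,e^{\kappa_l(iA(y_z)-\nabla g(x_z-y_z))\cdot\xi},\tag{4.6}$$
$$|u_{l,W_2}(x_z)|\ge e^{-\lambda_l\phi(x_z)-\delta^2\lambda/2}.\tag{4.7}$$

**Step 4: solving the equations.** Put
$$\zeta_z=\nabla g(z-x_z)-\nabla g(x_z-y_z)+iA(y_z-z).$$
By Step 1, $\operatorname{Im}\zeta_z\ne0$. Let $Z_0$ be a set of representatives of the $\Gamma$-orbits in $Z$. Let $p=(p_{l,z})$ range over the closed unit ball of $\mathbb C^{M|Z_0|}$.

Apply Lemma 4.2 to the real basis vectors of $\mathbb C^M$ and to their negatives, and take nonnegative combinations. This gives functions $w_z\ge0$, depending continuously on $p$ and lying in a fixed finite-dimensional subspace of $C_c^\infty$, such that
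$$\int w_z(\xi)e^{\kappa_l\zeta_z\cdot\xi}\,d\xi=p_{l,z}.$$
Set $w_{\gamma z}(\xi)=w_z(\gamma\xi)$ for $\gamma\in\Gamma$, and define the admissible function
$$W=W_2-e^{-\delta^2\lambda}\sum_{z\in Z}w_z\big(\lambda(\cdot-x_z)\big).$$
By (2.5), (4.6) and (4.7), $u_{l,W}=(1+o(1))u_{l,W_2}$ on the supports of the new terms.

Evaluate (2.7) at $z\in Z_0$. By (4.6) and (K2), the new term at $x_z$ contributes $N_{l,z}(p_{l,z}+o(1))$, where
$$N_{l,z}=\lambda_l^2\lambda^{-n}e^{-\delta^2\lambda}G_l(z,x_z)u_{l,W_2}(x_z),\qquad|N_{l,z}|\ge e^{-\lambda_l\Lambda_z}.$$
The factor $N_{l,z}$ depends continuously on $p$, through the energy in $G_l$. By (2.8) and (4.3), all other contributions are $o(N_{l,z})$, and so is $c_l(z)$. Therefore the continuous map
$$\Phi(p)=\Big(\frac{u_{l,W}(z)-c_l(z)}{N_{l,z}}\Big)_{l,\ z\in Z_0}$$
equals $p+o(1)$, uniformly on the unit ball.

For large $\lambda$, Brouwer's theorem applied to $p\mapsto p-\Phi(p)$ gives a zero of $\Phi$. Since $u_{l,W}$ is $\Gamma$-invariant, the required equations hold on all of $Z$. ∎

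## 5. Proof of the theorems

### 5.1 Both signs for all displacements

Write $\mathcal A=\mathcal A_v$.

**Proposition 5.1.** *Let $\mathcal K\subset\{|d_\perp|>a\}$ be compact, and let $\delta>0$ be small. There are finitely many $\kappa_l\in[1,2]$ and an admissible $W_*$ with the following property for all large $\lambda$. For every $d\in\mathcal K$ and each sign, there is $l$ such that the well $v+W_*$ satisfies*
$$\pm\rho(\lambda_l,d)\ge e^{-\lambda_l(\mathcal A(d)+C\delta^2)}.$$

*Proof.* **Step 1: near-minimizers of $\Psi_d$.** For $d\in\mathcal K$ and $x,y\in\overline B_a$, put $p=\nabla g(2d-x-y)$. By (2.2), $|p|\ge1+c$. Moving $x$ along this vector field for a distance $a-|x|$ gives
$$\Psi_d(x,y)\ge\mathcal A(d)+c\,(a-|x|).\tag{5.1}$$
Suppose $p\cdot x\le0$. Then $x+tp$ is within $O(t^2)$ of $\overline B_a$ for small $t>0$, and
$$\Psi_d(x+tp,y)\le\Psi_d(x,y)-t|p|(|p|-1)+O(t^2).$$
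So $(x,y)$ is not a minimizer. By compactness and symmetry, after decreasing $c$,
$$\Psi_d(x,y)\le\mathcal A(d)+c\quad\Longrightarrow\quad p\cdot x>0\ \text{ and }\ p\cdot y>0.\tag{5.2}$$

**Step 2: the set $Z$.** Put $r=a-2\delta$ and $\eta=\delta^3$. Using Lemma 4.1(c), choose $Z$ as in Proposition 4.3, one orbit at a time, so that every point of $\partial B_a$ has at least two points of $Z$ within distance $\delta^3$.

By Lemma 4.1(a), there is $C_0$, independent of $\delta$, such that Proposition 4.3 applies to all data with
$$|c_l(z)|\le e^{-\lambda_l(\phi(z)+C_0\delta^3)} .$$
The resulting $W$ is supported in $\overline B_{a-\delta}$.

**Step 3: making one pair dominant.** Fix $d\in\mathcal K$. Choose distinct $z_1,z_2\in Z$ with $\Psi_d(z_1,z_2)\le\mathcal A(d)+C\delta^3$, and put $p=\nabla g(2d-z_1-z_2)$. By (5.2), $p\cdot z_i>0$. In particular, the orbits $\Gamma z_1$ and $\Gamma z_2$ are disjoint.

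For $z\in\Gamma z_i$ and $z'\in\Gamma z_j$, (2.3) gives
$$g(2d-z-z')-g(2d-z_1-z_2)\ge p\cdot(z_1+z_2-z-z')\ge p\cdot(z_1+z_2-z_i-z_j).\tag{5.3}$$
At least one of these inequalities is strict, unless $\{z,z'\}=\{z_1,z_2\}$. Put
$$\alpha_i=\min_{z,z'\in\Gamma z_i}\Psi_d(z,z')-\Psi_d(z_1,z_2).$$
Then $\alpha_i\ge-C\delta^3$. Adding the cases $i=j=1$ and $i=j=2$ of (5.3) gives $\alpha_1+\alpha_2>0$. So we can choose $t_1,t_2\in[C_0\delta^3,C\delta^3]$ with
$$-\alpha_1<t_1-t_2<\alpha_2 .$$
Put $t(z)=t_i$ on $\Gamma z_i$. This choice and the case $i\ne j$ of (5.3) give:

> $(*)$ On $(\Gamma z_1\cup\Gamma z_2)^2$, the function $\Psi_d(z,z')+t(z)+t(z')$ attains its minimum only at $(z_1,z_2)$ and $(z_2,z_1)$. The minimum is less than $\mathcal A(d)+C\delta^3$.

For fixed $(z_1,z_2,t_1,t_2)$, condition $(*)$ is open in $d$. So $\mathcal K$ is a finite union of compact sets $\mathcal K_1,\dots,\mathcal K_I$, on each of which one such quadruple satisfies $(*)$.

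**Step 4: the data.** Put $\theta_l=\sqrt2\,\pi l^2$. By Weyl differencing, the sequence $\theta_l+\beta l+\alpha$ is equidistributed modulo $2\pi$, uniformly in $\alpha,\beta\in\mathbb R$. Shifting $l$ only changes $\alpha$ and $\beta$. So there is $J$ such that, for all $\alpha$ and $\beta$, the quantity $\cos(\theta_l+\beta l+\alpha)$ takes a value $\ge\frac12$ and a value $\le-\frac12$ on every block of $J$ consecutive integers.

Let $M=IJ$ and $\kappa_l=1+l/M$. Split $\{1,\dots,M\}$ into $I$ consecutive blocks of length $J$. For $l$ in the $i$-th block, use the quadruple belonging to $\mathcal K_i$ and set
$$c_l=\begin{cases}e^{-\lambda_l(\phi(z_1)+t_1)}&\text{on }\Gamma z_1,\\ e^{i\theta_l}e^{-\lambda_l(\phi(z_2)+t_2)}&\text{on }\Gamma z_2,\\0&\text{elsewhere on }Z.\end{cases}$$
Take $W$ from Proposition 4.3, and put $W_*=W+Q_{Z,\delta}$.

**Step 5: evaluating $\rho$.** Let $d\in\mathcal K_i$, and let $l$ lie in the $i$-th block. By (4.2), on the bump at $z$,
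$$u_{l,W_*}=c_l(z)+O\big(e^{-\lambda_l\phi(z)-\delta^2\lambda+o(\lambda)}\big).\tag{5.4}$$
Insert this in (2.9), and write $q_l=\lambda_l^2e^{-(k+n+1)\delta^2\lambda}$. The leading terms of (5.4) for the pairs $(z_1,z_2)$ and $(z_2,z_1)$ contribute
$$-R_l\big[\cos\big(\theta_l+\lambda_l\beta_d(z_1,z_2)\big)+o(1)\big],\tag{5.5}$$
where
$$R_l=2q_l^2|c_l(z_1)c_l(z_2)|K(2d-z_1-z_2)\ge q_l^2e^{-\lambda_l(\mathcal A(d)+C\delta^3)}\ge e^{-\lambda_l(\mathcal A(d)+C\delta^2)}.$$
For small $\delta$, everything else is $o(R_l)$, uniformly on $\mathcal K_i$:

- The leading terms for the other pairs of bumps are exponentially smaller, by $(*)$.
- Terms involving two bumps and an error from (5.4) are at most $q_l^2e^{-\lambda_l\mathcal A(d)-\delta^2\lambda+o(\lambda)}$.
- Terms with $x$ or $y$ in $\overline B_{a-\delta}$ are at most $e^{-\lambda_l(\mathcal A(d)+c\delta)+o(\lambda)}$, by (2.4) and (5.1).

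Thus $\rho(\lambda_l,d)$ is given by (5.5). Since $\lambda_l\beta_d(z_1,z_2)$ is an affine function of $l$, the choice of $J$ finishes the proof. ∎

### 5.2 Proof of Theorem 1

Let $\mathcal D_N=\{d:|d_\perp|\ge a+1/N,\ |d|\le N\}$. Let $\mathcal U_N$ be the set of $v\in\mathcal V$ with the following property. For every $d\in\mathcal D_N$ and each sign, there is $\lambda>N$ at which the ground state of $h$ is simple and isolated and
$$\pm\rho(\lambda,d)>e^{-\lambda(\mathcal A_v(d)+1/N)} .$$

*The set $\mathcal U_N$ is open.* If $v'\to v$ in $\mathcal V$, then $(1+v')/(1+v)\to1$ uniformly on $\mathbb R^n\setminus\{0\}$. So $\mathcal A_v(d)$ is continuous in $(v,d)$. The coefficient $\rho$ is continuous as well. Compactness of $\mathcal D_N$ gives openness.

*The set $\mathcal U_N$ is dense.* Let $v\in\mathcal V$ and $k\ge2$. Replacing $v$ by $v(\cdot/t)$, with $t<1$ close to $1$, we may assume $\operatorname{supp}v\subset B_{r_0}$ with $r_0<a$.

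If $n=3$, the set $\{\nabla\phi=\omega\}$ has positive measure for at most countably many vectors $\omega$. Rotating $v$ rotates $\phi$, so an arbitrarily small rotation achieves (R).

Apply Proposition 5.1 with $\mathcal K=\mathcal D_N$ and $C\delta^2<1/(2N)$. As $\lambda\to\infty$, we have $v+W_*\to v$ in $C^k$, and $\mathcal A_{v+W_*}\to\mathcal A_v$ uniformly on $\mathcal D_N$. So $v+W_*\in\mathcal U_N$ for large $\lambda$. Since $k$ is arbitrary, $\mathcal U_N$ is dense.

By Baire's theorem, $\mathcal G=\bigcap_N\mathcal U_N$ is a dense $G_\delta$. For $v\in\mathcal G$ and $|d_\perp|>a$, both upper limits in (i) are at least $-\mathcal A_v(d)$. By Lemma 2.2, they are at most $-\mathcal A_v(d)$. This proves the formula in (i), and the formula in (ii) follows from (2.10). The zeros of $\rho$ and $S$ follow from continuity in $\lambda$. ∎

### 5.3 Proof of Theorem 2

We may assume $k\ge2$. Run the proof of Proposition 5.1 with $\mathcal K=\{d\}$, $M=1$ and $\kappa_1=1$. Take $\delta$ so small that $C\delta^2<c_1$, where $c_1$ is the constant in (2.10).

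Proposition 4.3 allows the data to depend on $\lambda$. So we may replace $\theta_1$ by either $-\lambda\beta_d(z_1,z_2)$ or $\pi-\lambda\beta_d(z_1,z_2)$. By (5.5) and (2.10), for all large $\lambda$ the first choice gives $\rho<0<S$, and the second gives $S<0<\rho$.

Convex combinations of these two perturbations are admissible. By continuity, one such combination has $S=0$, and one has $\rho=0$. ∎
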